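\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal quantum bit-string generation with and without noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $n$, the smallest average bias with which two
mistrustful parties can generate $n$ random bits by quantum communication.
The infimum is $(\sqrt{1+1/n}-1)/2\approx 1/(4n)$. Earlier protocols
guarantee a bias of order $n^{-1/2}$ at best, and we show that this is the
classical limit. The quantum optimum can be approached over every qubit
channel that is not entanglement breaking. For noise of strength
$\gamma\geq 1/n$ and no error correction, we give an explicit protocol with
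bias $O(\sqrt{\gamma/n}\,\log(1/\gamma))$. All bounds hold against arbitrary
attacks. The main step is a proof that Kitaev's inequality is the only
constraint on tossing a single coin, however many cheating objectives are to
be limited at once.
\end{abstract}

\maketitle

Blum's coin tossing problem \cite{blum} asks two distant parties, neither of
whom trusts the other, to agree on a random bit. Quantum communication does
not give a perfect solution \cite{lochau}: Kitaev proved that one party can
always force a given outcome with probability $1/\sqrt2$ \cite{kitaev}.
Mochon showed that the bias can be made arbitrarily small when the parties
have known, opposite preferences \cite{mochon,acgkm}, and Chailloux and
Kerenidis deduced that Kitaev's bound is tight \cite{ck}. Later work has
treated unbalanced coins, dice, cheating penalties and the number of rounds
\cite{hw,dice,penalty,miller,qiugu}.

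Less is known about generating a string of $n$ bits \cite{kent}. Barrett and
Massar \cite{bm1} proposed this task as a way of coping with noise, and
measured security by the average bias of the bits. For a channel of fidelity
$1-\gamma$ and signal states of overlap $\cos\theta$, they obtained the bounds
$\sqrt{2\gamma}/\sin^2\theta$ and $(\sin\theta)/2$ for the two parties,
assuming uncorrelated attacks. Balancing these gives $O(\gamma^{1/6})$, and
their finer analysis of depolarizing noise gives $O(\gamma^{1/4})$. A proof
against general attacks \cite{bm2} and an experiment \cite{expt} followed.
There are, however, classical protocols whose output has Shannon entropy
$n-O(1)$ \cite{ggl,bcklpv}, and hence average bias $O(n^{-1/2})$ by Pinsker's
inequality. To our knowledge no quantum protocol has been shown to do better,
and the task has come to be regarded as a classical one \cite{nguyen,berlin}.

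Here we show that quantum communication gives a quadratic advantage, and we
find the optimal bias exactly. We then determine which noisy qubit channels
preserve the advantage when arbitrary local processing is allowed. Finally we
turn to the setting of Ref.~\cite{bm1}, in which errors are not corrected. We
give a protocol whose bias vanishes with $n$ at any noise level, and which
beats every classical protocol once the noise is below a fixed threshold.

We first fix the definitions. A protocol starts from a product state and uses
finitely many finite-dimensional messages. Classical messages and local
operations are noiseless. A cheater controls everything outside the honest
laboratory, including the channel. Each party outputs an $n$-bit string or
aborts. The protocol has \emph{failure probability} $\delta$ if, for every
string $\vec c$, two honest parties both output $\vec c$ with probability
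$(1-\delta)2^{-n}$.

Given a cheating strategy, let $P(\vec x)$ be the probability that the honest
party outputs $\vec x$, and let $q=1-\sum_{\vec x}P(\vec x)$ be the
probability of an abort. A \emph{payoff} is a nonnegative function $f$ of the
string. Its value is $\langle f\rangle=\sum_{\vec x}P(\vec x)f(\vec x)$, so
an abort pays nothing. Let $f_{\vec c}(\vec x)$ be the fraction of positions
in which $\vec x$ agrees with $\vec c$. Following Ref.~\cite{bm1}, the
\emph{average bias} is the least $\epsilon\geq0$ such that
\begin{equation}
\langle f_{\vec c}\rangle\leq 1/2+\epsilon
\end{equation}
for all $\vec c$ and all strategies of either party. One can lower $\epsilon$
by aborting on purpose, so we compare protocols by $\epsilon+\delta/2$.

A simple example shows what is possible classically.

{\bf i)} Alice sends Bob a random string $\vec a$.

{\bf ii)} Bob sends a random sign. The output is $\vec a$ if the sign is $+$,
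and the complement of $\vec a$ otherwise.

Alice gains nothing by cheating. Bob gains the mean of
$|f_{\vec c}(\vec a)-1/2|$, which is at most $1/(2\sqrt n)$. (The example also
shows that the constant classical lower bound stated in Ref.~\cite{bm2} fails
for $n\geq2$. The argument there lets the cheater use a different strategy for
each bit.) Our main result is the following.

\begin{theorem}\label{main}
Every quantum protocol for $n$-bit string generation satisfies
\begin{equation}
\epsilon+\frac\delta2\;\geq\;\epsilon_n^*\equiv
\frac12\left(\sqrt{1+\frac1n}-1\right).
\end{equation}
Conversely, for every $n$ and $\eta>0$ there is a protocol over a noiseless
channel with $\delta=0$ such that, for every strategy of either party,
\begin{equation}\label{collision}
\sum_{\vec x}P(\vec x)^2\leq(1+\eta)\,2^{-n}.
\end{equation}
This implies $\epsilon\leq\epsilon_n^*+\eta$.
\end{theorem}

The lower bound comes from Kitaev's inequality, in the form
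\begin{equation}\label{kitaevineq}
\sup_{\mathrm{Bob}}\langle f\rangle\;\sup_{\mathrm{Alice}}\langle g\rangle
\;\geq\;\frac{1-\delta}{2^n}\sum_{\vec x}f(\vec x)g(\vec x),
\end{equation}
where the subscript names the cheater. To obtain this form, scale the payoffs
to be at most 1, and let Alice and Bob accept their outputs with probabilities
$f$ and $g$. Gutoski and Watrous \cite{gw} associate positive operators
$Q_A,Q_B$ with these events, such that both occur with probability
$\mathrm{Tr}(Q_AQ_B)$. They show that if $p$ is the largest probability with
which Alice can be forced to accept, then $Q_A\leq pR$, where $R$ represents
some strategy of Alice. Hence
$\mathrm{Tr}(Q_AQ_B)\leq p\,\mathrm{Tr}(RQ_B)$, which gives
Eq.~(\ref{kitaevineq}).

For a uniform string, the mean of $f_{\vec c}^2$ is $(1+1/n)/4$. Taking
$f=g=f_{\vec c}$ gives $(1+2\epsilon)^2\geq(1-\delta)(1+1/n)$. Therefore
$(1+2\epsilon+\delta)^2\geq(1+2\epsilon)^2+2\delta\geq1+1/n$, as claimed.

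For the converse we need a coin that limits many payoffs at once. The next
theorem says exactly which coins exist.

\begin{theorem}\label{coin}
Let $f_0,\ldots,f_d$ and $g_0,\ldots,g_d$ be payoffs on $\{0,1\}$, with
$f_0=g_0=1$. The condition
\begin{equation}\label{condition}
\tfrac12 f_i(0)g_j(0)+\tfrac12 f_i(1)g_j(1)\leq1
\quad\text{for all }i,j
\end{equation}
holds if and only if, for every $\eta>0$, there is a coin tossing protocol
with $\delta=0$ in which $\langle f_i\rangle\leq1+\eta$ for all $i$ and all
strategies of Bob, and $\langle g_j\rangle\leq1+\eta$ for all $j$ and all
strategies of Alice.
\end{theorem}

We prove this in Appendix A. The choice $f_1=(2,0)$, $g_1=(0,2)$ is Mochon's
theorem. The results for fair coins in Refs.~\cite{ck,hw} also concern payoffs
that vanish on one outcome. We need payoffs that are nearly constant, for
which the outcome matters much less to the cheater than being caught.

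To finish the proof of Theorem~\ref{main}, let both lists consist of the
payoffs $\sqrt2(\cos\varphi,\sin\varphi)$, where $\varphi$ runs over a finite
grid in $[0,\pi/2]$ containing $\pi/4$. Condition (\ref{condition}) reads
$\cos(\varphi-\varphi')\leq1$. With a fine enough grid and a small enough
error, Theorem~\ref{coin} gives a coin for which every cheating strategy obeys
\begin{equation}\label{circle}
P(0)^2+P(1)^2\leq\tfrac12(1+\eta)^{1/n}.
\end{equation}
Toss this coin $n$ times in succession, using fresh registers, and abort the
whole string if any toss aborts. Conditioned on the earlier outputs, the
cheater holds some state that is uncorrelated with the fresh registers. The
conditional probabilities of the next output therefore obey
Eq.~(\ref{circle}), and Eq.~(\ref{collision}) follows by induction. The
Cauchy--Schwarz inequality now gives
$2\langle f_{\vec c}\rangle\leq\sqrt{(1+\eta)(1+1/n)}$, which proves
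Theorem~\ref{main}.

Equation~(\ref{collision}) controls more than the average bias. If aborts are
replaced by uniform strings, as in Ref.~\cite{bm2}, the collision probability
is at most $(1+\eta+2q-q^2)2^{-n}$. The Shannon entropy is then at least
$n-\log_2(2+\eta)$. The Cauchy--Schwarz inequality also gives
\begin{equation}
\sum_{\vec x}\left|P(\vec x)-2^{-n}\right|\leq\sqrt{\eta+2q}.
\end{equation}
Thus a cheater who is rarely caught leaves the whole string nearly uniform,
whatever its length. Ambainis asked how sensitive to cheating a coin can be
\cite{ambainis}, and Mochon ruled out detection linear in the bias
\cite{serial}. Equation~(\ref{circle}) is the optimal symmetric answer, since
by Eq.~(\ref{kitaevineq}) one party can always reach the root mean square of
any given payoff.

We now add noise. Suppose that every transmitted qubit passes through a known
memoryless channel ${\cal E}$. The channel is \emph{entanglement breaking} if
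it has the form ${\cal E}(\rho)=\sum_m\mathrm{Tr}(M_m\rho)\,\sigma_m$ for a
measurement $\{M_m\}$ and states $\sigma_m$.

\begin{theorem}\label{threshold}
Let ${\cal E}$ be a channel from a qubit to a qubit. If it is not entanglement
breaking, then for every $n$ and $\eta>0$ there is a protocol over ${\cal E}$
that satisfies Eq.~(\ref{collision}) and has $\delta\leq\eta$. If it is
entanglement breaking, or if all communication is classical, then every
protocol satisfies
\begin{equation}\label{classical}
\epsilon+\frac\delta2\geq\frac1{11\sqrt n}.
\end{equation}
\end{theorem}

For the depolarizing channel of fidelity $1-\gamma$, the infimum of
$\epsilon+\delta/2$ is therefore $\epsilon_n^*$ for $\gamma<1/3$, and
$\Theta(n^{-1/2})$ for $\gamma\geq1/3$.

For the first part, sending half of a singlet through ${\cal E}$ produces an
entangled two-qubit state \cite{hsr}, and every such state is distillable
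\cite{hhh}. We replace each transmission in the protocol of
Theorem~\ref{main} by distillation followed by teleportation, accurately
enough that $\delta\leq\eta$. The honest party's added operations touch only
the message and fresh ancillas. A cheater in the original protocol could
perform them himself, so Eq.~(\ref{collision}) still holds. To make all honest
outputs equally likely, Alice begins by announcing a random string, which is
added to the output. This preserves Eq.~(\ref{collision}) by convexity.

For the second part, include the outcomes $m$ in the transcript. A cheater
who controls the channel can read the honest party's $m$ and choose her own.
The state of the honest laboratory then depends only on the transcript. Let
both parties announce their outputs at the end, and count a disagreement as an
abort. This does not change $\delta$ or help a cheater. Now
$t=\sqrt n\,(f_{\vec c}-1/2)$ is a function of the complete transcript, with
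$f_{\vec c}=0$ on an abort.

At each partial transcript, let $U$ and $V$ be the largest expectations of $t$
that Alice and Bob, respectively, can force with messages of nonzero honest
probability. When Alice speaks, $U$ is the maximum of its next values and $V$
is their honest average. When Bob speaks, the roles are reversed. We track a
potential along the transcript, as in Ref.~\cite{hw}. Ours is adapted from
Burkholder's biconvex function \cite{burkholder}:
\[
\Psi(U,V)=\begin{cases}(1+U)(1+V)-2,&|U|,|V|\leq1,\\
2\min(U,V),&\text{otherwise.}\end{cases}
\]
This function is continuous. For $|V|\leq1$ its successive slopes in $U$ are
$2$, $1+V$ and $0$, and for $|V|>1$ they are $2$ and $0$. By symmetry, it is
nondecreasing and concave in each variable. Its honest expectation therefore
cannot increase with any message.

Initially $U,V\leq\epsilon\sqrt n$, and finally $U=V=t$. Since
$\Psi(t,t)=2t-1+\min(1,t^2)$ and $\mathbb E\,t=-\delta\sqrt n/2$, we obtain
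\[
(2\epsilon+\delta)\sqrt n+\epsilon^2n\geq\mathbb E\min(1,t^2).
\]
Given no abort, $\mathbb E\,t^2=1/4$ and $\mathbb E\,t^4\leq3/16$. On an
abort, $t^2\geq1/4$. As $\min(1,t^2)\geq t^2-t^4/4$, the right side is at
least $13/64$. Thus $z=(\epsilon+\delta/2)\sqrt n$ satisfies
$2z+z^2\geq13/64$, which proves Eq.~(\ref{classical}).

Distillation is a form of error correction. We next show that a quantum
advantage remains without it.

\begin{theorem}\label{uncorrected}
Let ${\cal E}=(1-2\gamma)\,\mathrm{id}+2\gamma\,{\cal N}$, where ${\cal N}$ is
arbitrary, for example complete depolarization or loss. Put
$\bar\gamma=\max(\gamma,1/n)$ and $L=\log(2/\bar\gamma)$. There is an explicit
protocol, using one qutrit of memory per party and $O(L)$ qubit transmissions
without error correction, for which
\begin{equation}
\epsilon+\delta=O\big(L\sqrt{\bar\gamma/n}\,\big).
\end{equation}
\end{theorem}

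The implied constants are absolute. Hence, for $\gamma$ below a fixed
threshold and $n$ large, the protocol violates the classical bound
(\ref{classical}). For $\gamma\leq1/n$ it is within a factor $O(\log n)$ of
$\epsilon_n^*$.

The protocol uses a single quantum coin, built from the merging and splitting
moves of Ref.~\cite{mochon}. Fix an integer $k\geq1$. Each party has a qutrit
with basis $\ket0,\ket+,\ket-$, initially in $\ket0$. They pass back and forth
a message of two qutrits, one slot for each party. For whoever holds the
message, $\ket{u;v}$ denotes the state with $u$ in both their own qutrit and
their own slot, and $v$ in the other slot. For $s=\pm$, define
\begin{align*}
\ket{\chi_s}&=(\ket{s;s}+\ket{0;s})/\sqrt2,\\
\ket{\omega_r}&=\sqrt{1-r}\,\ket{0;0}+\sqrt{r/2}\,(\ket{+;0}+\ket{-;0}).
\end{align*}
To \emph{apply} a list of rules, a party tests that the state lies in the span
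of the left sides and then performs the stated isometry. If the test fails,
that party's result is ``fail,'' and they send dummy messages from then on.

{\bf i)} Alice prepares $\sqrt{1-4^{-k}}\,\ket{0;0}+2^{-k}\ket{+;0}$.

{\bf ii)} Bob applies $\ket{0;+}\mapsto(\ket{+;+}+\ket{-;+})/\sqrt2$ and
$\ket{0;0}\mapsto\ket{\omega_r}$, with $r=1/(4^k-1)$.

{\bf iii)} Alice exchanges the states $\ket{+;-}$ and $\ket{-;-}$.

{\bf iv)} For $w=2^{-2k},2^{-2k+1},\ldots,1/2$, the parties take turns,
starting with Alice and ending with Bob. On each turn they apply
$\ket{\chi_s}\mapsto\ket{s;s}$ for $s=\pm$ and, if $w<1/2$, also
$\ket{0;0}\mapsto\ket{\omega_r}$ with $r=2w/(1-2w)$.

{\bf v)} Each party measures their qutrit to obtain a sign.

In a noiseless honest run all amplitudes are nonnegative. Just before turn
$w$, each of the labels $(s;s)$ and $(0;s)$ has weight $w/2$, and $(0;0)$ has
weight $1-2w$. Each turn reproduces this pattern for the other party with $w$
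doubled. So no test fails, and the parties obtain the same uniform sign.
Appendix B proves the following bound.

\begin{lemma}\label{explicit}
For any strategy of either party, let $P(\pm)$ and $q$ be the probabilities
that the honest party obtains $\pm$ and ``fail.'' Then
\[
|P(+)-P(-)|=O\big(2^{-k}+\sqrt{kq}+2^kq\big).
\]
\end{lemma}

We also use the classical sampling protocol of Goldreich, Goldwasser and
Linial \cite{ggl}. Its output is uniform when both parties are honest. If at
least one is honest, the output lies in any given set of density $\mu$ with
probability $O(\sqrt\mu)$. The string is generated as follows.

{\bf 1)} The parties select $\vec a\in\{0,1\}^n$ with this classical protocol.

{\bf 2)} They toss the quantum coin and announce their results.

{\bf 3)} If both announce $+$, they output $\vec a$. If both announce $-$,
they output its complement. Otherwise each party aborts with probability
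$\lambda$ and outputs $\vec a$ with probability $1-\lambda$.

Honest parties agree unless one aborts, and their output is uniform. They send
$2k+1$ messages of four qubits, so $\delta=O(\lambda k\gamma)$.

Now consider a cheater, and put $t=2f_{\vec c}(\vec a)-1$. By Hoeffding's
inequality, strings with $|t|\geq u/\sqrt n$ have density at most
$2e^{-u^2/2}$. Hence
\begin{equation}\label{tail}
\Pr(|t|\geq u/\sqrt n)=O(e^{-u^2/4}),
\end{equation}
and $\mathbb E\,t^2=O(1/n)$. Condition on $\vec a$. Let $Q_\pm$ be the
probability that both announcements are $\pm$, and let $\tilde q=1-Q_+-Q_-$.
We have $q\leq\tilde q$ and $0\leq P(\pm)-Q_\pm\leq\tilde q$. By
Lemma~\ref{explicit}, there is an absolute constant $C$ with
\[
|Q_+-Q_-|+\tilde q\leq C\big(2^{-k}+\sqrt{k\tilde q}+2^k\tilde q\big).
\]
The cheater's conditional gain $\Gamma=2\langle f_{\vec c}\rangle-1$ is
\[
\Gamma=t(Q_+-Q_-)+(1-\lambda)t\tilde q-\lambda\tilde q.
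\]
Set $\lambda=8C\,2^k\sqrt{k/n}$. If $|t|\leq4\sqrt{k/n}$, then
$C2^k|t|\leq\lambda/2$, and maximizing over $\tilde q$ gives
\[
\Gamma\leq C2^{-k}|t|+C^2kt^2/(2\lambda).
\]
For larger $|t|$ we use $\Gamma\leq|t|$ and Eq.~(\ref{tail}). Averaging over
$\vec a$ gives $\epsilon=O(2^{-k}\sqrt{k/n})$.

Take the largest $k$ with $8C\,2^k\sqrt{k\bar\gamma}\leq1$. Then $k=O(L)$,
$2^{-k}=O(\sqrt{k\bar\gamma})$ and $\lambda\leq(n\bar\gamma)^{-1/2}\leq1$. Both
$\epsilon$ and $\delta$ are therefore $O(L\sqrt{\bar\gamma/n})$. If no
$k\geq1$ qualifies, then $\bar\gamma$ exceeds an absolute constant and the
two-message classical protocol suffices. This proves
Theorem~\ref{uncorrected}.

To summarize, the optimal average bias of a quantum bit string is
$(\sqrt{1+1/n}-1)/2$, while the classical optimum is of order $n^{-1/2}$. With
error correction, qubit noise leaves the quantum optimum unchanged until the
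channel becomes entanglement breaking. Without error correction, weak noise
still allows a smaller bias than any classical protocol.

The results have limitations. The proof of Theorem~\ref{coin} is not
constructive and gives no bound on the number of rounds. The protocol of
Theorem~\ref{uncorrected} needs a quantum memory, which that of
Ref.~\cite{bm1} does not, and its failure probability is polynomially rather
than exponentially small. We have not optimized its constants, and we do not
know whether its dependence on $\gamma$ is the best possible.

\vskip10pt
\noindent{\bf Appendix A: Proof of Theorem~\ref{coin}}
\vskip10pt

Necessity follows from Eq.~(\ref{kitaevineq}). For sufficiency we extend the
point games of Kitaev and Mochon \cite{mochon,acgkm} to vector coordinates,
with one component for each payoff. The conversion of games to protocols, the
duality with operator monotone functions and the use of a catalyst are their
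ideas, and we prove the versions we need. The new ingredient is
Lemma~\ref{key}.

Replacing each payoff $f$ by $(1-\tau)f+\tau$, with $\tau$ small, preserves
Eq.~(\ref{condition}). We may thus assume that all payoffs are strictly
positive. Write $f(c)=(f_1(c),\ldots,f_d(c))$, and similarly $g(c)$. By adding
the payoff $(1,1/2)$ to both lists, we may assume $f(0)\neq f(1)$ and
$g(0)\neq g(1)$. A scalar in place of a vector means that all components equal
that scalar.

\emph{Point games.} All measures have finite support, and are nonnegative
unless called signed. Let $\mu,\mu'$ be measures of equal mass on
$[0,\infty)^d$. Suppose that $\mu$ is the joint spectral measure of commuting
matrices $X_1,\ldots,X_d\geq0$ in a vector $v$, and that $\mu'$ arises in the
same way from $X'_i$ and $v'$. We call $\mu\to\mu'$ a \emph{move} if these can
be chosen so that some $K$ satisfies
\begin{equation}\label{move}
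Kv=v',\quad K^\dagger K\leq I,\quad K^\dagger X'_iK\leq X_i
\end{equation}
for all $i$. For measures on pairs $(x,y)\in[0,\infty)^{2d}$, a horizontal
step makes a move in $x$ for each fixed $y$, and a vertical step does the
reverse. We write $\nu\Rightarrow\nu'$ if finitely many steps lead from $\nu$
to $\nu'$, and $[x,y]$ for a unit mass. Time runs in the direction of the
protocol, opposite to the convention of Ref.~\cite{mochon}.

The relation $\Rightarrow$ is preserved by positive multiples, by sums (take
direct sums), and by adding a positive constant to all coordinates.
Coordinates may always be lowered. If $\mu$ has positive coordinates, the
choice $K=v'v^\dagger/\|v\|^2$ gives the \emph{mean rule}: $\mu\to\mu'$ is a
move whenever, in every component, the arithmetic mean of $\mu'$ is at most
the harmonic mean of $\mu$. Using this once in each direction and then
lowering, we find for any $(x,y)$ and all small $w>0$ that
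\begin{equation}\label{create}
[1,1]\Rightarrow w[x,y]+(1-w)[0,0].
\end{equation}
Our aim is to show that, for every $\eta>0$,
\begin{equation}\label{goal}
[1+\eta,1+\eta]\Rightarrow\nu_*\equiv\tfrac12\sum_{c=0,1}[f(c),g(c)].
\end{equation}

\emph{From a game to a protocol.} Suppose that Eq.~(\ref{goal}) holds. Give
Alice and Bob registers with bases $\ket x$ and $\ket y$, labeled by the
vectors that occur in the game, and put $\hat X_i=\sum_xx_i\ket x\bra x$. A
measure $\nu$ corresponds to the honest state
\[
\sum_{x,y}\sqrt{\nu(x,y)}\;\ket x_A\ket{x,y}_M\ket y_B,
\]
where $M$ is the message. Initially this is a product state.

Consider the move on line $y$ of a horizontal step. Let $W$ send $\ket x$ to
the normalized component of $v$ in the joint eigenspace $x$, or to zero if
that component vanishes. Define $W'$ likewise. Then
$W^\dagger X_iW\leq\hat X_i$ and $W'\hat X_iW'^\dagger\leq X'_i$. So the
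contraction $K_y=W'^\dagger KW$ obeys
$K_y^\dagger\hat X_iK_y\leq\hat X_i$, and it maps the old honest amplitudes on
the line to the new ones.

Let $J_y\ket x=\ket x_A\ket{x,y}_M$ and $T=\sum_yJ_yK_yJ_y^\dagger$. Alice
takes the message and performs the measurement with Kraus operators $T$ and
$(I-T^\dagger T)^{1/2}$, aborting on the second outcome. Bob performs vertical
steps in the same way. At the end, Alice measures $x$ and outputs $c$ if
$x=f(c)$, and Bob outputs $c$ if $y=g(c)$. Other results are aborts.

Each step takes the honest state to the next one, so $\delta=0$. The $J_y$
have orthogonal ranges, each invariant under $\hat X_i\otimes I$, so
$T^\dagger(\hat X_i\otimes I)T\leq\hat X_i\otimes I$. The expectation of
$\hat X_i$ in Alice's unnormalized, unaborted state therefore never increases,
whatever Bob does. It starts at $1+\eta$ and ends at no less than
$\langle f_i\rangle$. The same argument protects Bob. It remains to prove
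Eq.~(\ref{goal}).

\begin{lemma}\label{key}
Let $F\geq0$ be a function on $[0,\infty)^{2d}$ such that
$\int F\,d\nu\geq\int F\,d\nu'$ whenever $\nu\Rightarrow\nu'$. Under condition
(\ref{condition}), $F(1,1)\geq\int F\,d\nu_*$.
\end{lemma}

\emph{From the lemma to a game.} In the space of signed measures of total mass
zero, consider the convex cone
${\cal C}=\{\nu-\nu':\nu\Rightarrow\nu'\}$. It contains $e=[1,1]-[0,0]$ and
all the measures $[x,y]-[0,0]$, which span the space. Together with
Eq.~(\ref{create}), this shows that the sublinear functional
\[
N(\omega)=\inf\{\lambda\geq0:\lambda e-\omega\in{\cal C}\}
\]
is finite. By the Hahn--Banach theorem there is a linear functional
$\Lambda\leq N$ that equals $N$ at $\omega_*=\nu_*-[1,1]$. As $N$ vanishes on
$-{\cal C}$, we have $\Lambda\geq0$ on ${\cal C}$. Lemma~\ref{key} thus
applies to $F(x,y)=\Lambda([x,y]-[0,0])$ and gives
$N(\omega_*)=\Lambda(\omega_*)\leq0$.

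For every $\lambda>0$, it follows that $\lambda e-\omega_*=\nu-\kappa$ for
some $\nu\Rightarrow\kappa$. Rearranging,
\[
(1+\lambda)[1,1]+\kappa\;\Rightarrow\;\nu_*+\lambda[0,0]+\kappa.
\]
Applying $1/R$ times this relation $R$ times, we may replace the catalyst
$\kappa$ by $\kappa/R$. For large $R$, Eq.~(\ref{create}) produces $\kappa/R$
from an extra mass $\lambda$ at $[1,1]$. Afterwards we lower the catalyst to
$[0,0]$. Hence $(1+2\lambda)[1,1]\Rightarrow\nu_*+2\lambda[0,0]$.

Add $\eta$ to all coordinates. To reach Eq.~(\ref{goal}) it now suffices to
show, for $(x,y)=(f(c),g(c))$ and small $\lambda$, that
\[
\tfrac12[x+\eta,y+\eta]+\lambda[\eta,\eta]\Rightarrow(\tfrac12+\lambda)[x,y].
\]
Lower mass $\sqrt\lambda$ of the first point to $[x+\eta,\eta]$, and the rest
of it to $[x,y+\eta]$. The mean rule combines the former with
$\lambda[\eta,\eta]$ into $(\sqrt\lambda+\lambda)[x,\eta]$, because the
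harmonic mean tends to $x+\eta$ as $\lambda\to0$. For the same reason, a
vertical move then brings all the mass to $[x,y]$.

\emph{Proof of Lemma~\ref{key}.} We use three standard facts \cite{bhatia}.
The powers $z^\theta$ with $0\leq\theta\leq1$ are operator monotone. A real
function on $(0,\infty)$ is operator monotone if and only if it continues
analytically to the upper half plane with nonnegative imaginary part
(L\"owner's theorem). Such a function is concave.

{\bf a)} For $\xi,\zeta\in(0,\infty)^{d+1}$, indexed from 0, define
\[
G(\xi,\zeta)=\xi_0\zeta_0F(x,y),\quad
x_i=\xi_i/\xi_0,\quad y_j=\zeta_j/\zeta_0.
\]
This is homogeneous of degree one in each argument. Products and powers of
vectors will be taken componentwise. We claim that
$h(z)=G(\xi z^\theta,\zeta)$ is operator monotone for every
$\theta\in[0,1]^{d+1}$.

Let $Z\geq Z'>0$ be matrices and $u$ a vector. Then
$R_i=\xi_iZ^{\theta_i}$ dominates $R'_i=\xi_iZ'^{\theta_i}$, and
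$K_0=R_0'^{1/2}R_0^{-1/2}$ is a contraction. Put
\begin{gather*}
X_i=R_0^{-1}R_i,\qquad X'_i=R_0'^{-1}R'_i\oplus0,\\
K=\begin{pmatrix}K_0\\(I-K_0^\dagger K_0)^{1/2}\end{pmatrix},\qquad
v=R_0^{1/2}u,
\end{gather*}
and $v'=Kv$. Here $K$ is an isometry and
$K^\dagger X'_iK=R_0^{-1/2}R'_iR_0^{-1/2}\leq X_i$, so we have a move. Apply
the hypothesis on $F$ to this move on the line $y$, and drop the nonnegative
contribution of the second summand of $X'$. The result is
$u^\dagger h(Z)u\geq u^\dagger h(Z')u$, which proves the claim. The same holds
in the second argument of $G$.

In particular, $G$ is nondecreasing in every component. With homogeneity, this
gives, for real vectors $s,t$,
\begin{equation}\label{growth}
G(e^s\xi,e^t\zeta)\leq e^{\max s+\max t}\,G(\xi,\zeta).
\end{equation}
Thus $G$ depends only on the rank-one matrix $M=\xi\zeta^{T}$, and we also
write it as $G(M)$. By Eq.~(\ref{growth}), it is continuous and nondecreasing
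in the entrywise order on positive rank-one matrices.

{\bf b)} We next combine the two arguments of $G$. This step is a version of
the Malgrange--Zerner flat tube theorem, which we prove directly. (Miller
\cite{miller} used complex analysis of point games in a different way, for a
lower bound on the number of rounds.)

Let $\Phi(s,t)$ be the convolution of $G(e^s,e^t)$ with a Gaussian of width
$\sigma$ on $\mathbb R^{2d+2}$. The Gaussian kernel is entire. By
Eq.~(\ref{growth}), $\Phi$ is therefore entire, and it is
$O(e^{\max\re s+\max\re t})$ when the imaginary parts are bounded. We claim
that
\begin{equation}\label{tube}
\im\Phi(s,t)\geq0\ \text{ if }\ 0\leq\im(s_i+t_j)<\pi\ \ \forall i,j.
\end{equation}

For real $s,t$, the function $z\mapsto\Phi(s+\theta\ln z,t)$ is an average of
the operator monotone functions in a). L\"owner's theorem, with $z\to-1$ from
above, gives $\im\Phi(s+\ii\pi\theta,t)\geq0$. Likewise
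$\im\Phi(s,t+\ii\pi\theta)\geq0$.

We have $\Phi(s+c,t-c)=\Phi(s,t)$ for real scalars $c$, and hence for complex
ones. It is therefore enough to prove Eq.~(\ref{tube}) at points
$(s+\ii a,t+\ii b)$ with $s,t$ real, $a,b\geq0$ and $\max a+\max b<\pi$.
Choose $\beta$ with $\max a<\beta<\pi-\max b$. Put $\theta=a/\beta$ and
$\theta'=b/(\pi-\beta)$, and choose $\alpha<1$ larger than all their
components. The function
\[
H(w)=\im\Phi\big(s+w\theta,\;t+(\ii\pi-w)\theta'\big)
\]
is harmonic on the strip $0\leq\im w\leq\pi$. On each edge one argument is
real, so $H\geq0$ there. Also $H=o(e^{\alpha|\re w|})$. Add to $H$ any positive
multiple of the harmonic function
$\cosh(\alpha\re w)\cos(\alpha(\im w-\pi/2))$. The sum is nonnegative on the
boundary of every long enough rectangle, and hence inside. Letting the
multiple tend to zero gives $H(\ii\beta)\geq0$, which is Eq.~(\ref{tube}).

Call a rank-one matrix function $M(z)$ \emph{admissible} if its entries are
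analytic and nonzero off $(-\infty,0]$, are positive for $z>0$, and have
arguments in $[0,\pi)$ for $\im z>0$. For such a function, put
$s_i=\ln M_{i0}$ and $t_j=\ln M_{0j}-\ln M_{00}$. Then $s_i+t_j=\ln M_{ij}$ on
the positive axis, and so everywhere. By Eq.~(\ref{tube}) and L\"owner's
theorem, $\Phi(s(z),t(z))$ is concave on $(0,\infty)$. Letting $\sigma\to0$,
we conclude that $G(M(z))$ is concave.

{\bf c)} Finally, we construct an admissible $M$ with $M_{ij}(1)=1$ and finite
limits
\begin{equation}\label{ends}
\begin{split}
\lim_{z\to0}M_{ij}(z)&\geq\tfrac12f_i(0)g_j(0),\\
\lim_{z\to\infty}M_{ij}(z)/z&\geq\tfrac12f_i(1)g_j(1).
\end{split}
\end{equation}
Regard payoffs as points of the plane. Consider the polygon of nonnegative
points dominated by convex combinations of the $f_i$. Let $u_1,\ldots,u_m$ be
its vertices off the axes, in counterclockwise order. Its edges off the axes
lie on lines $u\cdot v_l=1$, $l=0,\ldots,m$, numbered so that
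$u_l\cdot v_{l-1}=u_l\cdot v_l=1$. The normal $v_0$ is horizontal and $v_m$ is
vertical. The slopes of both $u_l$ and $v_l$ increase with $l$.

Each $f_i$ is dominated by a convex combination $\sum_l\alpha_{il}u_l$. Each
$g_j/2$ is a nonnegative combination of some pair $v_{l-1},v_l$. The two
coefficients sum to $u_l\cdot g_j/2$, which is at most 1 by
Eq.~(\ref{condition}). So $g_j/2$ is dominated by a convex combination
$\sum_l\beta_{jl}v_l$.

To each neighboring pair $u,v$ in the chain $v_0,u_1,v_1,\ldots,u_m,v_m$,
attach the polynomial
\[
\ell(z)=u(0)v(0)+z\,u(1)v(1).
\]
This gives $\ell_1,\ldots,\ell_{2m}$, all equal to 1 at $z=1$. We have
$\ell_1=1$ and $\ell_{2m}=z$, and the others have positive coefficients. The
ratio of the linear to the constant coefficient increases along the chain.
Hence, for $\im z>0$,
\[
0=\arg\ell_1\leq\arg\ell_2\leq\cdots\leq\arg\ell_{2m}=\arg z.
\]
Attach rational functions $U_l,V_l$ to $u_l,v_l$ by setting $V_0=1$ and
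requiring the product of each neighboring pair to be its polynomial. Any
product $U_lV_{l'}$ then telescopes to
\[
U_lV_{l'}=\frac{\ell_a\,\ell_{a+2}\cdots\ell_b}{\ell_{a+1}\cdots\ell_{b-1}},
\]
taken over the odd number of links between $u_l$ and $v_{l'}$. Its argument is
an alternating sum of a monotone sequence, so it lies in $[0,\arg z]$. Neither
$\ell_1$ nor $\ell_{2m}$ occurs in a denominator. The product therefore equals
$u_l(0)v_{l'}(0)$ at $z=0$, and its ratio to $z$ tends to $u_l(1)v_{l'}(1)$ as
$z\to\infty$. Since the sector of arguments $[0,\arg z]$ is convex and has
angle less than $\pi$,
\[
M_{ij}=\Big(\sum_l\alpha_{il}U_l\Big)\Big(\sum_l\beta_{jl}V_l\Big)
\]
is admissible. It satisfies $M_{ij}(1)=1$ and Eq.~(\ref{ends}).

The concave function $h(z)=G(M(z))$ obeys
\[
h(1)\geq\lim_{z\to0}h(z)+\lim_{z\to\infty}h(z)/z.
\]
The left side is $F(1,1)$. By Eq.~(\ref{ends}) and the continuity,
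monotonicity and homogeneity of $G$, the two limits are at least
$\frac12F(f(0),g(0))$ and $\frac12F(f(1),g(1))$. This proves Lemma~\ref{key},
and with it Theorem~\ref{coin}.

\vskip10pt
\noindent{\bf Appendix B: Proof of Lemma~\ref{explicit}}
\vskip10pt

Number the honest party's turns in step iv) by $j=1,\ldots,k$. Their
parameters $w_j,r_j$ satisfy $w_{j+1}=4w_j$ and $w_j\leq4^{j-k}$. Just before
turn $j$, let $p_s$ be the probability that no test has failed and the honest
qutrit holds $s$. The cheater cannot change these probabilities between turns.
Put $m_j=p_++p_-$ and $D_j=p_+-p_-$, and let $D_{k+1}=P(+)-P(-)$. Let $q_j$ be
the probability of failing at turn $j$, so that $\sum_jq_j\leq q$. Define
\[
e_j=\sqrt{m_jq_j}+q,\qquad \Sigma=\sum_{j=1}^k2^{k-j}e_j.
\]

At turn $j$, let $\sigma_s$ be the weight of $\ket{\chi_s}$ in the incoming
unnormalized state. The test changes a purification of that state by a vector
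of norm $\sqrt{q_j}$. After the test, and before the isometry, the qutrit holds
$s$ with probability $\sigma_s/2$. The triangle inequality gives
$|\sqrt{p_s}-\sqrt{\sigma_s/2}|\leq\sqrt{q_j}$, so
\[
\sigma_s=2p_s+O(e_j).
\]
If $w_j<1/2$, the weight of $\ket{0;0}$ is
$\sigma_0=1-\sigma_+-\sigma_-+O(q)$, and the isometry replaces $p_s$ by
$\sigma_s+r_j\sigma_0/2$. If $w_j=1/2$, it replaces $p_s$ by $\sigma_s$.
Therefore
\begin{align}
D_{j+1}&=2D_j+O(e_j),&&j\leq k,\label{drec}\\
m_{j+1}&=2(1-r_j)m_j+r_j+O(e_j),&&j<k.\label{mrec}
\end{align}
For honest Alice $|D_1|\leq4^{-k}$, and for honest Bob $D_1=0$. So
Eq.~(\ref{drec}) gives
\begin{equation}\label{dbound}
|P(+)-P(-)|\leq2^{-k}+O(\Sigma).
\end{equation}

The numbers $w_j$ solve Eq.~(\ref{mrec}) without its error term. Hence
$d_j=2^{k-j}(m_j-w_j)$ obeys
\[
d_{j+1}=(1-r_j)d_j+O(2^{k-j}e_j).
\]
For honest Alice $d_1=0$, and iterating forward gives $d_j=O(\Sigma)$. For
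honest Bob the last test gives $\sigma_++\sigma_-=1-q$, so $d_k=O(e_k)$. For
$j<k$ we have $r_j\leq8w_j/3$, and $\sum_{j<k}w_j\leq1/6$. Thus
$\prod_{j<k}(1-r_j)\geq5/9$, and iterating backward again gives
$d_j=O(\Sigma)$.

In both cases $m_j\leq4^{j-k}+O(2^{j-k}\Sigma)$. Inserting this into the
definition of $\Sigma$ and using the Cauchy--Schwarz inequality, we find
\[
\Sigma\leq\sqrt{kq}+O\big(\sqrt{2^kq\,\Sigma}\,\big)+2^kq.
\]
It follows that $\Sigma=O(\sqrt{kq}+2^kq)$. With Eq.~(\ref{dbound}), this
proves the lemma.

\end{document}
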